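\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dvorak}{Dvo\v{r}\'ak}

\title{Linear kernels for domination and independence in sparse classes via sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Einarson and Reidl gave linear bikernels in bounded expansion classes for \textsc{$(r,c)$-Dominating Set}, \textsc{$(r,\mu)$-Scattered Set}, \textsc{Total $r$-Domination}, \textsc{$r$-Roman Domination} and \textsc{$(r,[\lambda,\mu])$-Domination}. We give a short proof that handles these problems together and takes only two facts from the literature: the existence of weak colouring orders and the sunflower lemma. We also recover the resulting kernels. For \textsc{Total $r$-Domination} with $r\ge2$ the original argument fails on stars, and we prove amended statements.
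\end{abstract}

\noindent
Few problems have shaped kernelization in sparse graphs as much as \textsc{Dominating Set}. Its linear kernel in planar graphs~\cite{AFN} was extended step by step until Drange et al.~\cite{Drange} reached all classes of bounded expansion and every domination radius. Almost linear kernels in nowhere dense classes followed, for both domination~\cite{Eickmeyer} and independence~\cite{PS}. Einarson and Reidl~\cite{ER} distilled these arguments into a structure called a \emph{water lily} and applied it to a family of related problems. Ahn, Kim and Kwon~\cite{AKK} have since treated covering and packing problems with similar tools.

These proofs need a good deal of machinery. The one in~\cite{ER} calls on uniform quasi-wideness, two closure lemmas, a bound on the number of projections, three theorems of \Dvorak\ and a recursive approximation algorithm. It then makes a separate argument for each problem. How much of this is necessary?

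\paragraph{Bounded expansion classes.}
Let $\nabla_s(\G)$ be the supremum of the edge-to-vertex ratios of the graphs obtained from subgraphs of members of $\G$ by contracting disjoint connected subgraphs of radius at most $s$. The class $\G$ has \emph{bounded expansion} (BE) if $\nabla_s(\G)$ is finite for every $s$; see~\cite{Sparsity}. We work with an equivalent description by vertex orders, recalled in Section~\ref{sec:prelims}.

\paragraph{A selection of problems.}
Write $N^r[v]$ for the set of vertices within distance $r$ of $v$, and call $|N^r[v]\cap S|$ the \emph{count} of $S$ at $v$. The set $S$ \emph{$(r,c)$-dominates} $v$ if this count is at least $c$, and it is \emph{$(r,\mu)$-scattered} if all its counts are at most $\mu$. We omit $c$ or $\mu$ when it equals one. Each problem below takes a graph $G$ and a parameter $k$. The numbers $r,c,\lambda,\mu$ are fixed positive integers.

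\begin{description}
\item[\textsc{$(r,c)$-Dominating Set}.] Do some at most $k$ vertices $(r,c)$-dominate every vertex?
\item[\textsc{Total $r$-Domination}.] Is there a set $S$ of at most $k$ vertices that meets $N^r[v]\setminus\{v\}$ for every $v$?
\item[\textsc{$r$-Roman Domination}.] Are there sets $S_1,S_2$ of cost $|S_1|+2|S_2|\le k$ such that $S_2$ $r$-dominates every vertex outside $S_1$?
\item[\textsc{$(r,\mu)$-Scattered Set}.] Is there an $(r,\mu)$-scattered set of at least $k$ vertices?
\item[\textsc{$(r,[\lambda,\mu])$-Domination}.] Is there a set of at most $k$ vertices all of whose counts lie in $[\lambda,\mu]$? The case $\lambda=\mu=1$ is \textsc{$r$-Perfect Code}.
\end{description}

\noindent
Allowing $\mu=\infty$ in the last problem gives the first, and allowing $\lambda=0$ makes it trivial. To treat all five at once, we put $c=\lambda$ in the last problem and $c=1$ in the middle three. We put $\mu=\infty$ in the first three. Finally, we fix any integer $q\ge\max\{2,c\}$, with $q\ge\mu$ if $\mu$ is finite.

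\paragraph{Kernelization in sparse classes.}
A \emph{linear bikernel} is a polynomial-time reduction to an instance of a possibly different problem that has $O(k)$ vertices and parameter $O(k)$. Here that problem will be an annotated version of the original, over the same hereditary class. Following~\cite{ER}, a \emph{linear BE-kernel} is such a reduction to the original problem, whose outputs form a class $\G'$ with $\nabla_s(\G')\le g(\nabla_s(\G))$ for some function $g$ and all $s$.

\paragraph{Our results.}
We reprove the bikernels of \cite[Theorems 5--9]{ER} in Section~\ref{sec:bikernels} and the kernels of \cite[Theorems 10--14]{ER} in Section~\ref{sec:kernels}, with one amendment described below. The main simplification is in Section~\ref{sec:lily}. Given a set $X$, we first group the vertices by what they weakly reach in common with $X$, and then take a sunflower inside one group. The heart of this sunflower separates its members from each other \emph{and from $X$}. This step replaces both quasi-wideness and the projection closure. A single observation about nearest vertices (Section~\ref{sec:approx}) then gives the approximation algorithm as well as the exchange argument for multiple domination.

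Many ingredients are borrowed. Water lilies and the plan of shrinking two cores come from~\cite{ER}, which builds on the irrelevant-vertex arguments of \cite{DK,Drange,Eickmeyer,PS}. The gadgets of Section~\ref{sec:kernels} are adapted from there too. Quasi-wideness was derived from weak colouring orders in~\cite{KPRS}, and Soko\l owski~\cite{Sokolowski} did so with a sunflower. The counting argument of Lemma~\ref{lem:hub} is from~\cite{RSS}. Our greedy algorithm extends that of \Dvorak~\cite{Dvorak}; see also~\cite{AORS}.

The amendment concerns \textsc{Total $r$-Domination} with $r\ge2$. A star needs two vertices to be totally $r$-dominated. Yet if $L$ is any proper subset of its vertices, a single vertex outside $L$ totally $r$-dominates $L$. So the small core claimed in the proof of \cite[Theorem~6]{ER} does not exist, and for large $n$ that reduction sends the no-instance $(K_{1,n},1)$ to a yes-instance. Theorem~11 of~\cite{ER} inherits the error. In this case we add to the annotation the requirement that solution vertices be dominated too. We also give a linear kernel whose outputs lie in a fixed BE class, without the inequality for $\nabla_s$. We do not know whether these two theorems hold in their original form for $r\ge 2$. All the other bikernels and kernels are proved as stated in~\cite{ER}.

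\section{Notation and previous results}\label{sec:prelims}

Throughout, $G$ belongs to a fixed BE class $\G$. The constants hidden by $O(\cdot)$ depend only on $\G$, $r$ and $q$. Distances are taken in $G$ unless we say otherwise.

\subsection{Weak colouring orders and sunflowers}

Given a linear order on $V(G)$, let $W_s[v]$ be the set of vertices $h$ such that $h$ is the least vertex of some $v$-$h$-path of length at most $s$. The greatest element of $W_s[v]$ is $v$ itself. We use the following two results without proof.

\begin{theorem}[Zhu~\cite{Zhu}, \Dvorak~\cite{Dvorak}]\label{thm:order}
For every BE class $\G$ and every $s$ there are a constant $w$ and a polynomial-time algorithm that orders the vertices of any $G\in\G$ so that $|W_s[v]|\le w$ for all $v$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Rado~\cite{ErdosRado}; see also~\cite{Cygan}]\label{thm:sunflower}
Among more than $w!\,p^w$ distinct sets of size at most $w$, one can find in polynomial time $p$ sets whose pairwise intersections all equal one set, the \emph{heart}.
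\end{theorem}

\noindent
Fix an order and a constant $w$ as in Theorem~\ref{thm:order} for $s=8r$. Write $W[v]=W_{4r}[v]$ and $W[X]=\bigcup_{x\in X}W[x]$. The \emph{trace} of $v$ on $X$ is $W[v]\cap W[X]$.

\begin{lemma}\label{lem:hub}
(a) The least vertex of a $u$-$v$-path of length at most $4r$ lies in $W[u]\cap W[v]$. (b) There are at most $2^ww|X|+1$ different traces on $X$.
\end{lemma}
\begin{proof}
Part (a) is the definition. For (b), let $m$ be the greatest element of a nonempty trace, say that of $v$, and let $h$ be any of its elements. The paths witnessing $m,h\in W[v]$ combine into an $m$-$h$-walk of length at most $8r$ whose least vertex is $h$. So the trace is a subset of $W_{8r}[m]$, and there are at most $w|X|$ choices for $m$.
\end{proof}

\subsection{Projections and distance preservation}

Given $X\subseteq V(G)$, let $\delta(u,v)$ be the length of a shortest $u$-$v$-path with no internal vertex in $X$. The \emph{projection profile} of $u\notin X$ is the function $x\mapsto\min\{\delta(u,x),r+1\}$ on $X$. Vertices with the same profile are \emph{twins}. By cutting paths at their first vertex in $X$, we see that twins have the same distances to the vertices of $X$, up to distance $r$.

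As in~\cite{ER}, an \emph{$(r,q)$-projection kernel} of $(G,X)$ is an induced subgraph that contains $X$, preserves all distances up to $r$ between vertices of $X$, and realizes at least $\min\{p,q\}$ times every profile that $G$ realizes $p$ times.

\begin{lemma}\label{lem:proj}
Let $K$ consist of $X$ and $\min\{p,q\}$ vertices from every class of $p$ twins. One can compute in polynomial time an $(r,q)$-projection kernel $\hat G$ of $(G,X)$ on $O(|X|+1)$ vertices that contains $K$ and preserves all distances up to $r$ between vertices of $K$.
\end{lemma}
\begin{proof}
Suppose $\delta(u,v)\le r$, and let $h$ be the least vertex of a path that attains it. Then $h\in W[u]\cap W[v]$, the vertex $h$ is an end of the path or lies outside $X$, and $\delta(u,v)=\delta(u,h)+\delta(h,v)$.

Hence, for $u\notin X$ and $x\in X$, the profile of $u$ at $x$ is the minimum of $r+1$ and of the sums $\delta(u,h)+\delta(h,x)$, where $h$ is in the trace of $u$ and either $h\notin X$ or $h=x$. The profile is thus determined by the trace and by the at most $w$ numbers $\min\{\delta(u,h),r+1\}$ on it. Lemma~\ref{lem:hub}(b) gives $|K|=O(|X|+1)$.

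For each $u\in K$ and each $h\in W[u]$ with $\delta(u,h)\le r$, choose a path that attains $\delta(u,h)$. Let $\hat G$ be induced by $K$ and these at most $w|K|$ paths. By the first paragraph, $\hat G$ preserves all values of $\delta$ up to $r$ on $K$, and in particular the profiles. It also preserves distances up to $r$ on $K$, since a shortest path can be cut at its vertices in $X\subseteq K$.
\end{proof}

\section{Approximating \textsc{$(r,c)$-Dominating Set}}\label{sec:approx}

We say that $v$ \emph{sees $s$ through} a set $R$ if $\dist(v,z)+\dist(z,s)\le r$ for some $z\in R$. Assume that $|N^r[v]|\ge c$ for all $v$, since otherwise $G$ has no $(r,c)$-dominating set. Let $B(z)$ consist of the $c$ vertices nearest to $z$, including $z$, with ties broken arbitrarily. Let $B(R)=\bigcup_{z\in R}B(z)$.

\begin{lemma}\label{lem:near}
Let $T\supseteq B(R)$. If $N^r[v]$ contains $c$ vertices, each of which lies in $T$ or is seen by $v$ through $R$, then $T$ $(r,c)$-dominates $v$.
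\end{lemma}
\begin{proof}
We may assume that one of them, $s$, is not in $T$. Then $v$ sees $s$ through some $z\in R$, and $s\notin B(z)$. All $c$ vertices of $B(z)$ are at least as near to $z$ as $s$ is, so they lie in $N^r[v]$.
\end{proof}

\begin{theorem}\label{thm:approx}
One can compute in polynomial time an $(r,c)$-dominating set $D$ that is at most $cw^2$ times as large as a smallest one. If $c=1$, then moreover $G$ has an $r$-scattered set of size at least $|D|/(w(w+1))$.
\end{theorem}
\begin{proof}
Start with $H=\emptyset$. While some vertex $v$ is not $(r,c)$-dominated by $B(H)$, pick it and add $W[v]$ to $H$. Return $D=B(H)$. If $v_1,\dots,v_m$ are the picked vertices, then $|D|\le cwm$.

Let $S$ be a smallest $(r,c)$-dominating set. By Lemma~\ref{lem:hub}(a), each $v_j$ sees $c$ vertices of $S$ through $W[v_j]\cap W[S]$. By Lemma~\ref{lem:near}, this set was not yet contained in $H$ when $v_j$ was picked. So every round adds a new vertex of $W[S]$ to $H$, and $m\le w|S|$.

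Now let $c=1$, so that $B(H)=H$. Fix $j$. For each $i<j$ with $\dist(v_i,v_j)\le2r$, take $h_i\in W[v_i]\cap W[v_j]$ on a shortest $v_i$-$v_j$-path. Every vertex picked after $v_i$ is at distance more than $r$ from $h_i$. This applies to $v_j$, so $\dist(v_i,h_i)<r$. Therefore the $h_i$ are distinct, and there are at most $w$ such indices $i$. Greedy colouring now splits the picked vertices into $w+1$ sets that are $r$-scattered.
\end{proof}

\section{Water lilies}\label{sec:lily}

For a set $R$, the \emph{$R$-vector} of $v$ is $(\min\{\dist(v,z),r+1\})_{z\in R}$. Vertices with the same $R$-vector see the same vertices through $R$. For $a\notin R$, the \emph{pad} $P_i(a)$ is the ball of radius $i$ around $a$ in $G-R$. We use the following variant of the notion from~\cite{ER}.

\begin{definition}
A \emph{water lily for $X$} is a pair $(R,C)$ of disjoint vertex sets, the \emph{roots} and the \emph{centres}, such that $|R|\le w$ and:
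\begin{enumerate}
\item[(W1)] for each $a\in C$, the pad $P_{4r}(a)$ contains no vertex of $X$ and no other centre;
\item[(W2)] all centres have the same $R$-vector, and the same set of $R$-vectors occurs in each of the pads $P_r(a)$, $a\in C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lily}
For every $t\ge2$ there is a constant $\kappa$ such that, given $A,X\subseteq V(G)$ with $|A|>\kappa(|X|+1)$, one can find in polynomial time a water lily for $X$ with $t$ centres, all in $A$.
\end{lemma}
\begin{proof}
Let $\tau=(r+2)^w2^{(r+2)^w}$, $p=\tau t+w$ and $\kappa=2^ww\cdot w!\,p^w$. By Lemma~\ref{lem:hub}(b), more than $w!\,p^w$ vertices of $A$ have the same trace on $X$. Their sets $W[a]$ are distinct, so $p$ of them form a sunflower. Its heart $R$ has size at most $w$ and contains the common trace.

Take a path of length at most $4r$ from one of these $p$ vertices, $a$, to another one, $b$, or to $X$. By Lemma~\ref{lem:hub}(a), its least vertex lies in $W[a]\cap W[b]$ or in $W[a]\cap W[X]$, and hence in $R$. So (W1) holds for the at least $\tau t$ of these vertices that lie outside $R$. The data compared in (W2) take at most $\tau$ values, so $t$ of them agree.
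\end{proof}

\noindent
We record three consequences of the definition.
\begin{enumerate}
\item[(P1)] The pads $P_{2r}(a)$, $a\in C$, are pairwise disjoint, by (W1).
\item[(P2)] If $u\in P_i(a)$ and $v\in N^r[u]\setminus P_{i+r}(a)$, then $u$ and $v$ see each other through $R$, because a shortest $u$-$v$-path cannot avoid $R$.
\item[(P3)] Suppose $X$ contains an $(r,c)$-dominating set. By (W1) and (P2), every vertex of a pad $P_{2r}(a)$ sees $c$ vertices through $R$. In particular it lies within distance $r$ of $R$. So an $(r,\mu)$-scattered set has at most $\mu w$ vertices in all these pads together.
\end{enumerate}

\noindent
We need only one reduction rule. To \emph{prune against $X$}, start with $A=V(G)$. As long as Lemma~\ref{lem:lily} applies with $t=qw+2$, find such a water lily and delete any one of its centres from $A$. This takes polynomial time and leaves $O(|X|+1)$ vertices.

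\section{Bikernels into annotated problems}\label{sec:bikernels}

An instance of the \emph{annotated} version of one of our problems is a triple $(G,X,k)$ with $X\subseteq V(G)$. Only the vertices of $X$ have to be dominated. If $\mu$ is finite, the upper bound still applies at every vertex, and the solution must lie inside $X$. These are the annotated problems of~\cite{ER}, with their sets $L$ and $U$ both equal to $X$. As announced, for \textsc{Total $r$-Domination} with $r\ge2$ we also require the vertices of the solution to be totally dominated.

\begin{theorem}\label{thm:main}
Over a hereditary BE class $\G$, each of the five problems admits a linear bikernel into its annotated version over $\G$. More precisely, in polynomial time one can either decide $(G,k)$ or compute an equivalent instance $(\hat G,X,k)$ in which $\hat G$ is an $(r,q)$-projection kernel of $(G,X)$ on $O(k)$ vertices.
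\end{theorem}
\begin{proof}
Reject if some $N^r[v]$ has fewer than $c$ vertices or, for total domination, if $G$ has an isolated vertex. Compute $D$ by Theorem~\ref{thm:approx}. In the four minimization problems, the vertices used by a solution form an $(r,c)$-dominating set, so we reject if $|D|>cw^2k$. For scattered sets we accept if $|D|\ge w(w+1)k$. From now on $|D|=O(k)$.

\medskip\noindent\emph{The constraint core.}
Consider a minimization problem. A \emph{solution for $L$} is a solution of the annotated problem on $G$ with the set $L$, except that it may lie anywhere in $G$. Call $L$ a \emph{constraint core} if every cheapest solution for $L$ is a solution of the original problem on $G$.

\begin{claim}\label{cl:constraint}
Pruning against $D$ yields a constraint core.
\end{claim}
\noindent
The set $V(G)$ is a core. Let $L$ be a core, let $(R,C)$ be a water lily for $D$ with $qw+2$ centres in $L$, and let $a\in C$. Let $S$ be a cheapest solution for $L\setminus\{a\}$, where $S$ stands for $S_1\cup S_2$ in the Roman case. It suffices to show that $S$ satisfies the constraint at $a$, for it is then a cheapest solution for $L$.

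We first find a centre $b\ne a$ with $P_r(b)\cap S=\emptyset$. If there is none, then by (P1) the set $Q=S\cap\bigcup_{b\in C}P_r(b)$ has more than $qw$ vertices. For finite $\mu$ this contradicts (P3). For $\mu=\infty$ we remove $Q$ from the solution. By (P2) and (P3), each vertex within distance $r$ of $Q$ either sees $c$ vertices through $R$, or sees all its dominators in $Q$ through $R$. In both cases it lies within distance $r$ of $R$. So we obtain a solution again by adding
\begin{itemize}
\item the set $B(R)$ for $(r,c)$-domination, by Lemma~\ref{lem:near};
\item the set $R$ to $S_2$ for Roman domination;
\item the set $R$ and one neighbour of each root for total domination. These totally dominate everything within distance $r$ of $R$, themselves included.
\end{itemize}
The addition costs at most $qw<|Q|$, which contradicts the choice of $S$.

So $b$ exists. It lies in $L\setminus\{a\}$ and not in $S$, and by (P2) it sees all its dominators through $R$. By (W2), $a$ sees them too. This settles the constraint at $a$, unless the problem is total domination and the dominator of $b$ is $a$ itself. In that case $r\ge2$, because a path from $a$ to $b$ through $R$ has length at least two. Then $a\in S$ is totally dominated by the definition of the annotated problem. This proves Claim~\ref{cl:constraint}.

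\medskip
Let $L$ be this core, and let $L=\emptyset$ for scattered sets.

\medskip\noindent\emph{The solution core.}
For $(r,c)$-domination and Roman domination put $U=\emptyset$. For the other problems let $U$ be the result of pruning against $D\cup L$.

\begin{claim}\label{cl:scatter}
If $\mu$ is finite, then for every $(r,\mu)$-scattered set there is one inside $U$ with the same size and the same counts at the vertices of $L$.
\end{claim}
\noindent
We follow the pruning. Suppose that $S$ lies in the current set and contains the centre $a$ that is about to be deleted. By (P1) and (P3), some other centre $b$ has $P_{2r}(b)\cap S=\emptyset$. Replace $a$ by $b$ in $S$, and consider the count at a vertex $v$.
\begin{itemize}
\item If $v\notin P_r(a)\cup P_r(b)$, which covers all $v\in L$, then by (P2) and (W2) the ball $N^r[v]$ contains both or neither of $a$ and $b$. The count is unchanged.
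\item If $v\in P_r(a)$, then $v$ loses $a$, so its count does not grow.
\item If $v\in P_r(b)$, choose $v'\in P_r(a)$ with the same $R$-vector. By (P2), $v$ sees all of $N^r[v]\cap(S\setminus\{a\})$ through $R$, and hence so does $v'$. As also $a\in N^r[v']$, the new count at $v$ is at most the old count at $v'$.
\end{itemize}
This proves Claim~\ref{cl:scatter}.

\medskip
In total domination, solution vertices depend on each other, so we move them in groups. A \emph{team} is a list $(u;s_1,\dots,s_j)$ of not necessarily distinct vertices, with $j\ge1$ and every $s_i$ within distance $r$ of the \emph{leader} $u$. Its size is $j+1$.

\begin{claim}\label{cl:team}
If the members of some family of teams $r$-dominate $L$, then the same holds for a family of the same total size whose leaders lie in $U$.
\end{claim}
\noindent
Again we follow the pruning. Let $a$ be about to be deleted and let $b$ be another centre. In each team led by $a$, replace the leader by $b$, and replace each $s_i\in P_r(a)$ by a vertex of $P_r(b)$ with the same $R$-vector. The remaining $s_i$ are seen through $R$ by $a$, and hence by $b$, so the result is a team. A vertex of $L$ within distance $r$ of a replaced vertex sees it through $R$, by (W1) and (P2). It therefore sees the replacement too. This proves Claim~\ref{cl:team}.

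\medskip\noindent\emph{The bikernel.}
Put $X=L\cup U$, so that $|X|=O(k)$, and take $K$ and $\hat G$ from Lemma~\ref{lem:proj}. Every vertex outside $K$ has $q$ twins in $K$.

\begin{claim}\label{cl:inside}
If $G$ has a solution, then it has an optimal one inside $K$, and inside $X$ if $\mu$ is finite.
\end{claim}
\noindent
Start with an optimal solution. In the minimization problems it suffices to turn it into a solution for $L$ that lies in the required set and costs no more, since $L$ is a constraint core. For finite $\mu$, including scattered sets, Claim~\ref{cl:scatter} does what we need.

For $(r,c)$-domination, replace each solution vertex outside $K$ in turn by an unused twin in $K$, or drop it if all $q\ge c$ of these twins are in use. For Roman domination, do the same with $S_2$ and discard $S_1\setminus L$.

For total domination, join two solution vertices if their distance is at most $r$. The resulting graph has no isolated vertex, and an edge-minimal spanning subgraph with this property is a forest of stars. This partitions the solution into teams. Move the leaders into $U$ by Claim~\ref{cl:team}, and replace each member outside $K$ by a twin in $K$. If all entries of a team now coincide, replace one non-leading entry by a neighbour of the leader in $K$. Such a neighbour exists because the leader lies in $X$, so twins of its neighbours are also its neighbours. The set of all members $r$-dominates $L$, and each member has another within distance $r$. It is thus a solution for $L$. This proves Claim~\ref{cl:inside}.

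\medskip
If $(G,k)$ is a yes-instance, take the solution from Claim~\ref{cl:inside}. In $\hat G$ it still satisfies the domination constraints on $K$, because short distances within $K$ are preserved. It satisfies the upper bounds because no distance shrinks. So it solves $(\hat G,X,k)$.

Conversely, let $S$ solve $(\hat G,X,k)$. The domination constraints that it satisfies carry over to $G$. If $\mu$ is finite, then $S\subseteq X$, so the count at a vertex of $K$ is the same in $G$ and $\hat G$. Every other vertex of $G$ has the count of its twins in $K$, so $S$ is $(r,\mu)$-scattered in $G$. This settles scattered sets. In the other problems $S$ is a solution for the constraint core $L$, so $(G,k)$ is a yes-instance.
\end{proof}

\section{From bikernels to BE-kernels}\label{sec:kernels}

We may assume that $\G$ is hereditary, since closing it under induced subgraphs changes no $\nabla_s(\G)$. We keep the notation $L\subseteq X\subseteq K$ and $\hat G$ from the previous proof.

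Let $Z$ be a clique of new vertices. A \emph{spoke} at $o$ is a path on $r$ vertices that starts at $o$, is otherwise new, and whose last vertex is adjacent to all of $Z$. A \emph{dead end} is a spoke that starts at a new vertex. If we attach spokes to a set $O\subseteq V(\hat G)$, then a path of length at most $r$ from $V(\hat G)\setminus O$ reaches neither $Z$ nor a dead end.

\begin{theorem}\label{thm:kernels}
\textsc{$(r,c)$-Dominating Set}, \textsc{$r$-Roman Domination}, \textsc{$(r,\mu)$-Scattered Set} and \textsc{$r$-Perfect Code} admit linear BE-kernels.
\end{theorem}
\begin{proof}
Each construction adds $O(k)$ vertices, which apart from $Z$ form pendant or isolated paths. So it raises $\nabla_s$ by at most $|Z|+1$.

\emph{Domination.} Take $|Z|=c$, one dead end, spokes at $O=V(\hat G)\setminus K$, and budget $k+c$. The solution from Claim~\ref{cl:inside} together with $Z$ solves the new instance. Conversely, the start of the dead end forces $c$ solution vertices into the dead end and $Z$, where they do nothing for $L$. Delete them. Any other solution vertex outside $K$ lies on the spoke of some $o\notin K$, and it dominates only vertices of $L$ that $o$ dominates in $G$. Replace it by an unused twin of $o$ in $K$, or drop it if all $q$ are in use. The result is a solution for $L$ in $G$.

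\emph{Roman domination.} Take $|Z|=1$, two dead ends, the same spokes, and budget $k+2$. In one direction, add $Z$ to $S_2$. In the other, the starts of the dead ends force a cost of at least two on the dead ends and $Z$. Delete that part, discard $S_1\setminus L$, and move the vertices of $S_2$ on spokes to the starts of their spokes. This gives a solution for $L$.

\emph{Scattered sets.} Take $Z=\{z\}$, $\mu$ dead ends, spokes at $O=V(\hat G)\setminus X$, and target $k+\mu$. Everything outside $X$ lies in $N^r[z]$, so a solution has at least $k$ vertices in $X$, and these are $(r,\mu)$-scattered in $\hat G$. Conversely, add the starts of the dead ends to a solution $S\subseteq X$. They count only at $z$ and on the dead ends, where $S$ has count zero. The count of $S$ on a spoke is at most its count at the start of that spoke.

\emph{Perfect codes.} Attach a path $o=a_0,a_1,\dots,a_{2r}$ to each $o\in O=V(\hat G)\setminus X$, and use budget $k+|O|$. Given a solution $S$ of $(\hat G,X,k)$, add $a_{2r+1-d}$ on the path of $o$, where $d=\min\{\dist_{\hat G}(o,S),r+1\}$. It dominates exactly the vertices of that path which $S$ misses, and nothing else. Conversely, a perfect code contains some $a_j$ with $j\ge r$, to dominate $a_{2r}$. The constraint at $a_r$ forbids any other vertex of the path, and $a_j$ does not reach $X$. Deleting these $|O|$ vertices leaves a solution of $(\hat G,X,k)$.
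\end{proof}

\begin{theorem}\label{thm:total}
\textsc{Total $r$-Domination} admits a linear BE-kernel if $r=1$. For $r\ge2$ it admits a linear kernel whose outputs have bounded degree after the deletion of one vertex, and so lie in a fixed BE class.
\end{theorem}
\begin{proof}
Suppose first that we have an equivalent instance $(H,Y,m)$, with $|V(H)|+m=O(k)$, that asks only for $m$ vertices totally dominating $Y$. Add $Z=\{z\}$, spokes at $V(H)\setminus Y$, and a pendant path of length $2r$ at $z$. Use budget $m+2$. The vertex $z$ and the midpoint of the pendant path totally dominate everything outside $Y$. Conversely, a dominator of the far end of this path, and a dominator of that vertex, both lie on the path (including $z$) and do not reach $Y$. Solution vertices on spokes can be moved to the starts of their spokes, which are not in $Y$. So the instances are equivalent. For $r=1$ we take $(H,Y,m)=(\hat G,X,k)$.

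For $r\ge2$ we encode $(\hat G,X,k)$ as a Boolean circuit whose input is the set $S$. Take distances and the sets $W[\cdot]$ in $\hat G$. For $0\le i\le r$ let $Q(h,i)=\{u : h\in W[u],\ \dist(u,h)\le i\}$. These sets have total size $O(k)$, so $O(k)$ binary gates compute all the numbers $\min\{2,|S\cap Q(h,i)|\}$. By Lemma~\ref{lem:hub}(a), $N^r[v]$ is the union of the sets $Q(h,r-\dist(v,h))$ over $h\in W[v]\cap N^r[v]$. Hence $O(1)$ further gates per vertex $v$ test whether $S$ meets $N^r[v]\setminus\{v\}$. A balanced tree of adders with $O(k)$ gates tests whether $|S|\le k$.

Introduce a variable for each gate, and replace each variable by a cycle of equivalent copies, one per occurrence~\cite{Tovey}. This gives an equivalent CNF formula with $m=O(k)$ variables, at most three literals per clause and at most three occurrences per variable. Let $H$ have a vertex for each literal, variable and clause. Join each variable to its two literals, and each clause to its literals, by paths of length $r$. Let $Y$ consist of the variables and clauses. The $r$-balls around the $m$ variables are disjoint, and they meet the $r$-ball of a clause only in its literals. So $m$ vertices can totally dominate $Y$ if and only if the formula is satisfiable. Finally, $H$ has bounded degree.
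\end{proof}

\section{Conclusion}

All five bikernels come from one pruning rule, applied at most twice, and the water lilies it needs come from one pigeonhole step on traces, one sunflower and one pigeonhole step on distances. We have not revisited the multikernels of~\cite{ER}. The star example leaves a question open for $r\ge2$: does \textsc{Total $r$-Domination} admit a linear bikernel within every hereditary BE class when solution vertices outside the annotated set need not be dominated?

\end{document}
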